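\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]
  {\renewcommand{\theoremname}{#1}\begin{namedtheorem}}
  {\end{namedtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\slk}{sl}

\title{A Universal Template without Untwisted Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

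\begin{document}

\begin{abstract}
We construct a template $W\subset S^3$ which carries every link as a
union of periodic orbits, although each of its periodic orbits has odd
twist. Thus $W$ is universal, but it contains neither Ghrist's template
$\mathcal V$ nor an untwisted unknot. This disproves the
characterisation of universal templates conjectured by Ghrist, Holmes
and Sullivan.

The main ingredient is a statement about braids: every transverse link
in the standard contact sphere is the closure of a braid
\[
\Delta^{-2}S_1S_2\cdots S_7,
\]
where $\Delta^{2}$ is the full twist and each $S_i$ is a shuffle of at
most nine packets of strands, with a prescribed sign. The full twist
forces the twist of every orbit of $W$ to equal its self-linking
number.

We deduce that no universal template is contained in all the others.
We also obtain a Reeb flow on the standard contact sphere with a
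hyperbolic invariant set whose closed orbits realise every transverse
link type.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The closed orbits in a hyperbolic invariant set of a flow on $S^3$ can
be knotted and linked in complicated ways. Birman and Williams showed
that this knotting can be read from a \emph{template}, an embedded
branched surface with an expanding semiflow
\cite{BirmanWilliamsI,BirmanWilliamsII}. The first templates to be
studied, such as the Lorenz template, carry only special links. Ghrist
then discovered a template $\mathcal V$ which is \emph{universal}:
every link in $S^3$ is isotopic to a union of its periodic orbits
\cite{Ghrist}; see also \cite{GHS,Williams}. His discovery raises a
structural problem.

\medskip

\noindent
\emph{What must a template contain in order to carry every link?}

\medskip

The known sufficient conditions are expressed in terms of twisting. A
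periodic orbit $K$ has a parallel copy $K'$ along the surface of the
template, and its \emph{twist} is
\[
\tw(K)=\lk(K,K').
\]
The orbit is \emph{untwisted} if $\tw(K)=0$. The template $\mathcal V$
has untwisted unknotted orbits, and Ghrist builds arbitrarily
complicated links by sending strands around them many times.

To our knowledge, every later proof of universality rests on such an
orbit. It is part of the hypothesis of Ghrist's criterion
\cite[Theorem~4.1]{GhristYoung} and of the variant used by Ghrist and
Kin for flows transverse to fibrations \cite[Theorem~2.4]{GhristKin}.
It is the core of the untwisted strip in the universal Lorenz-like
templates $L(0,n)$, $n<0$, on which the constructions of
\cite{EtnyreGhrist,dePaivaHuiRodriguez} are based. The following
conjecture says that this mechanism is the only one.

\begin{conjecture}[Ghrist--Holmes--Sullivan]
\label{conj:GHS}
A template in $S^3$ is universal if and only if it contains
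$\mathcal V$. In a second form, it is universal if and only if it
carries an infinite unlink of untwisted unknots.
\end{conjecture}

We paraphrase the conjecture from memory of \cite[Section~3.2]{GHS}.
Its exact wording plays no role below, because our main result
excludes every criterion which asks for even one untwisted orbit.

\begin{theorem}
\label{thm:main}
There is a universal template $W\subset S^3$, with seven branch lines,
in which every periodic orbit has odd twist. In particular, $W$ has no
untwisted periodic orbit and does not contain $\mathcal V$. Both forms
of Conjecture~\ref{conj:GHS} are false.
\end{theorem}

The template is explicit, and its universality is proved without using
Ghrist's theorem. A \emph{shuffle} is a braid obtained by cutting a row
of strands into at most nine consecutive packets and interleaving the
packets, with all crossings of one sign. The template $W$ consists of
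one negative full twist followed by seven pieces, each of which carries
the shuffles of a given sign. Our principal braid-theoretic result
shows that seven shuffles are enough for all links, and even for all
transverse links.

\begin{theorem}
\label{thm:transverse}
Every transverse link in the standard contact $S^3$ is transversely
isotopic to the closure of a braid
\[
\Delta_N^{-2}S_1S_2\cdots S_7\in B_N,
\]
where $S_1,\ldots,S_7$ are shuffles with signs $-,+,+,-,+,+,+$. This
closed braid can be chosen to be a union of distinct periodic orbits
of $W$.
\end{theorem}

Our method resembles the comparison of Lorenz-like templates by
de~Paiva and He \cite{dePaivaHe}. They describe a template by braid
words with a distinguished twist, and use that twist in two ways. They
prove containments by redistributing it among the other factors of the
word. They disprove containments by counting the crossings which it
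forces between two components. We apply this count, and a different
redistribution, to a single family of templates.

The crossing count, applied to an orbit and its parallel copy, shows
that the twist of the orbit equals its self-linking number, which is
odd. The redistribution takes place when a closed braid is wrapped nine
times around the braid axis. One full twist then supplies a twist to
each of the nine passes, and destabilisation cancels eight of these.
Meanwhile two shuffles acting on all the passes do the work of nine
shuffles performed one after another. This produces an inductive
procedure which shortens a word of shuffles and leaves the twist
unchanged. The general strategy of finding larger templates inside a
fixed one is Ghrist's \cite{Ghrist}. The new point is that it can be
carried out without an untwisted orbit.

We can say exactly which twists occur in $W$. The answer also shows
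that Conjecture~\ref{conj:GHS} cannot be repaired by replacing
$\mathcal V$ with another template. Write $\overline{\slk}(K)$ for the
maximal self-linking number of an oriented knot type $K$.

\begin{corollary}
\label{cor:twists}
An oriented knot type $K$ occurs as a periodic orbit of $W$ with twist
$f$ if and only if $f$ is odd and
\[
f\leq\overline{\slk}(K).
\]
Consequently, no universal template is contained in every universal
template.
\end{corollary}

Etnyre and Ghrist constructed a Reeb flow on the standard contact
sphere whose closed orbits realise all topological link types
\cite{EtnyreGhrist}. Closed Reeb orbits are transverse links, and
Theorem~\ref{thm:transverse} allows us to prescribe this finer type
within one hyperbolic set.

\begin{theorem}
\label{thm:Reeb}
The standard contact structure on $S^3$ has a contact form whose Reeb
flow has a hyperbolic invariant set $\Lambda$ with the following
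property: every transverse link is transversely isotopic to a union of
closed orbits in $\Lambda$.
\end{theorem}

Section~\ref{sec:background} fixes our conventions for templates,
transverse links, shuffles and cables. In Section~\ref{sec:templates},
we define a family of templates containing $W$ and compute the twists
of their orbits. Section~\ref{sec:reduction} establishes the shortening
procedure. Section~\ref{sec:universal} combines these results to prove
Theorems~\ref{thm:main} and~\ref{thm:transverse} and
Corollary~\ref{cor:twists}. Finally, Section~\ref{sec:Reeb} proves
Theorem~\ref{thm:Reeb}.

\section{Background and notation}
\label{sec:background}

In this section, we recall the facts about templates and braids which
will be used later. Braid words are read from top to bottom, and
positions are numbered from left to right. In $B_N$, we write
$\Delta_N$ for the positive half twist and $e(\beta)$ for the exponent
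sum of $\beta$. Set
\[
A_j=\sigma_j\sigma_{j-1}\cdots\sigma_1,
\qquad A_0=1.
\]
The full twist $\Delta_N^2=A_{N-1}^N$ is pure and central, and any two
of its strands cross twice.

\subsection{Templates and twist}

A template is a compact branched surface with boundary and an expanding
semiflow, assembled from joining and splitting charts \cite{GHS}. As in
\cite{GhristYoung}, we allow several strips to meet at one branch line.
Such a branch line is a combination of ordinary joining charts.

A link is \emph{carried} by a template if it is isotopic to a finite
union of \emph{distinct} periodic orbits. This is stricter than the
convention of \cite{dePaivaHe}, where parallel copies of an orbit are
allowed, so $W$ is universal in both senses.

The surface of a template determines a ribbon along each periodic
orbit. In our examples these ribbons are annuli, and the twist $\tw(K)$
is the linking number of $K$ with a parallel copy in its ribbon. Some
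authors count half twists, which doubles this number.

We say that $T$ \emph{contains} $T'$ if $T'$ is isotopic to a
subtemplate of $T$. We need only one consequence of this relation: each
periodic orbit of $T'$, together with its ribbon, is isotopic to a
periodic orbit of $T$ with its ribbon.

\subsection{Closed braids and transverse links}

A closed braid, drawn close to the core of the solid torus
complementary to its axis, is transverse to the standard contact
structure on $S^3$. Write
\[
\beta\sim\beta'
\]
if two braids are related by conjugations and by positive Markov
stabilisations and destabilisations. We use the following standard
results; see \cite{Bennequin,OrevkovShevchishin}.

\begin{theorem}
\label{thm:Bennequin}
Every oriented link is isotopic to a transverse link, and every
transverse link is transversely isotopic to a closed braid. If
$\beta\sim\beta'$, then their closures are transversely isotopic. If
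the closure $K$ of $\beta\in B_N$ is a knot, then its self-linking
number is
\[
\slk(K)=e(\beta)-N,
\]
and $\slk(K)\leq 2g(K)-1$, where $g(K)$ is the genus.
\end{theorem}

The permutation of a braid which closes to a knot is an $N$-cycle.
Hence $e(\beta)\equiv N-1\pmod 2$, and $\slk(K)$ is odd.

\subsection{Shuffles and cables}

A \emph{positive permutation braid} is a positive braid in which any
two strands cross at most once. It is determined by its permutation
\cite{ElrifaiMorton}. Negative permutation braids are the mirror images
of positive ones, and are likewise determined by their permutations.

\begin{definition}
A \emph{shuffle} of sign $\epsilon\in\{+,-\}$ is a permutation braid of
sign $\epsilon$, together with a division of its top endpoints into nine
consecutive \emph{packets}, such that no two strands in the same packet
cross. The packets are numbered $1,\ldots,9$ from left to right, and
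may be empty.
\end{definition}

The terminology is borrowed from card shuffling. The trivial braid,
with any choice of packets, is a shuffle of either sign. The generator
$\sigma_i^{\pm1}$ is a shuffle whose two nonempty packets are divided
between positions $i$ and $i+1$.

For $\beta_1,\ldots,\beta_s\in B_N$, let
\[
\beta_1\otimes\cdots\otimes\beta_s\in B_{sN}
\]
be obtained by placing these braids side by side. We call the $s$
groups of $N$ consecutive positions \emph{blocks}. For $\gamma\in B_s$,
let $\gamma^{(N)}\in B_{sN}$ be obtained by replacing each strand with
$N$ parallel strands. This operation is a homomorphism, and a braid
supported in one block slides along the corresponding strand of
$\gamma$.

Turning all the blocks once around one another, and turning each block
once on itself, gives a full twist on all the strands. Thus
\begin{equation}
\label{eq:cabled-twist}
\Delta_{sN}^2
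=
(\Delta_s^2)^{(N)}\,
(\Delta_N^2\otimes\cdots\otimes\Delta_N^2).
\end{equation}

\section{Templates built from shuffles}
\label{sec:templates}

In this section, we associate a template to each word of signs. We
describe its periodic orbits as closed braids and then compute their
twists.

Let $u=\epsilon_1\cdots\epsilon_q$ be a nonempty word in the letters
$+$ and $-$. Place $q$ horizontal segments $\ell_1,\ldots,\ell_q$ in
cyclic order around the braid axis. These will be the branch lines.

Below $\ell_i$, the surface divides into nine strips. They come from
nine disjoint closed subintervals of $\ell_i$, numbered from left to
right. Each strip remains parallel to the plane of projection and
widens until it covers $\ell_{i+1}$, with indices taken modulo $q$. The
depths of the strips are strictly monotone in their numbers, in the
direction which gives sign $\epsilon_i$ to the crossings between them.
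Finally, insert one negative full twist in the surface just below
$\ell_1$, before it divides.

The semiflow maps each of the nine subintervals onto the next branch
line by an increasing affine map. We denote the resulting template by
$W(u)$, and set
\[
W=W({-}{+}{+}{-}{+}{+}{+}).
\]

\begin{definition}
A \emph{presentation of type $u$} of a braid $\beta\in B_N$ is an
expression
\[
\beta=\Delta_N^{-2}S_1\cdots S_q,
\]
where $S_i$ is a shuffle of sign $\epsilon_i$.

Starting at a top endpoint of some $S_i$, follow the closed braid
indefinitely and record the numbers of the packets encountered. This
periodic sequence is the \emph{itinerary} of the endpoint. The
presentation is \emph{separated} if the $N$ top endpoints of $S_1$ have
distinct itineraries.
\end{definition}

In a separated presentation, the top endpoints of every $S_i$ have
distinct itineraries. Indeed, two such endpoints lead along the closed
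braid to two different top endpoints of $S_1$.

\begin{lemma}
\label{lem:orbits}
Every finite union of periodic orbits of $W(u)$ is the closure of a
braid with a presentation of type $u$. Conversely, if $\beta$ has a
separated presentation of type $u$, then some union of distinct
periodic orbits of $W(u)$ is a closed braid representing $\beta$.
\end{lemma}

\begin{proof}
Between two consecutive branch lines, and apart from the full twist,
orbit segments in one strip do not cross. Segments in different strips
lie at different depths, so they can be straightened to cross at most
once, with sign $\epsilon_i$. They therefore form a shuffle whose
packets correspond to the strips. This proves the first statement.

For the converse, note that every sequence in $\{1,\ldots,9\}$ is the
sequence of strips visited by exactly one point of $\ell_i$. Periodic
sequences give periodic orbits. Since all the branches of the semiflow
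are increasing, the order of these points on $\ell_i$ is the
lexicographic order of their sequences.

Assign to each top endpoint of $S_i$ the point of $\ell_i$ with the
same itinerary. The assigned points are distinct because the
presentation is separated. The semiflow connects them in the same way
as the strands of the closed braid, so they are the intersections of
the branch lines with a finite union of periodic orbits.

Suppose that one top endpoint of $S_i$ lies to the left of another. The
two strands keep their order for as long as they share packets. At the
first shuffle in which their packets differ, the left strand therefore
has the smaller packet number. Thus the assignment preserves order.

It follows that, between $\ell_i$ and $\ell_{i+1}$, the orbits form a
shuffle with the same sign and permutation as $S_i$. This shuffle
equals $S_i$, and the braid of the orbits is $\beta$.
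\end{proof}

The next calculation uses the crossing count from
\cite[Section~5]{dePaivaHe}: a full twist on components with $a$ and
$b$ strands contributes $ab$ to their linking number, with the sign of
the twist.

\begin{proposition}
\label{prop:twist}
Every periodic orbit $K$ of $W(u)$, regarded as a closed braid,
satisfies
\[
\tw(K)=\slk(K).
\]
In particular, $\tw(K)$ is odd, and it is negative if $K$ is unknotted.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbits}, the orbit is the closure of
$\beta=\Delta_N^{-2}S_1\cdots S_q$. Let $K'$ be its parallel copy along
the template. The strips are parallel to the plane of projection
outside the twisted region, so $K\cup K'$ is the closure of
\[
\Delta_{2N}^{-2}S_1^{(2)}\cdots S_q^{(2)}.
\]

Both components have $N$ strands. Hence the full twist contributes
$-N^2$ to their linking number. Each crossing of $S_i$ produces two
crossings of the same sign between $K$ and $K'$. Therefore
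\[
\tw(K)=\sum_{i=1}^q e(S_i)-N^2.
\]
On the other hand,
\[
e(\beta)=\sum_{i=1}^q e(S_i)-N(N-1).
\]
Consequently, $\tw(K)=e(\beta)-N=\slk(K)$. This number is odd, and
Theorem~\ref{thm:Bennequin} shows that it is at most $-1$ for an
unknot.
\end{proof}

\section{Shortening a word of shuffles}
\label{sec:reduction}

We now show that a presentation can be exchanged for one with fewer
shuffles and more strands. Let
\[
\mathscr S(u)
\]
be the set of transverse link types represented by braids with a
separated presentation of type $u$.

We say that $u$ is a \emph{subword} of $v$ if it is obtained from $v$
by deleting letters. Inserting a trivial shuffle into a presentation
changes neither the braid nor the property of being separated. Hence
\begin{equation}
\label{eq:subword}
\mathscr S(u)\subseteq\mathscr S(v)
\qquad\text{whenever $u$ is a subword of $v$.}
\end{equation}

\subsection{Performing nine shuffles at once}

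Nine shuffles placed side by side may involve as many as $81$ packets.
The first lemma shows that two shuffles nevertheless suffice to produce
them.

\begin{lemma}
\label{lem:parallel}
Let $S_1,\ldots,S_9\in B_N$ be shuffles of the same sign $\epsilon$.
Then
\[
S_1\otimes\cdots\otimes S_9=GH,
\]
where $G$ and $H$ are shuffles of signs $-\epsilon$ and $\epsilon$,
respectively. The packets of $G$ are the nine blocks. The $j$-th packet
of $H$ consists of the strands in the $j$-th packets of
$S_1,\ldots,S_9$.
\end{lemma}

\begin{proof}
By taking mirror images, we may assume that $\epsilon=+$. Put
$S=S_1\otimes\cdots\otimes S_9$. Give a strand the label $(l,j)$ if it
belongs to the $j$-th packet of $S_l$.

At the top of $S$, the strands are sorted first by $l$ and then by $j$.
Define the \emph{middle order} by sorting first by $j$ and then by $l$,
keeping the order of strands with equal labels. Let $G$ be the negative
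permutation braid from the top order to the middle order. It preserves
the order within each block, so it is a shuffle with the blocks as
packets.

Set $H=G^{-1}S$. Both $G^{-1}$ and $S$ are positive permutation braids.
Two strands which cross in $G^{-1}$ come from different blocks, whereas
two strands which cross in $S$ come from the same block. Thus no pair
crosses twice, and $H$ is a positive permutation braid.

At the top of $H$, the strands with a given value of $j$ are
consecutive. Consider two of them. If they have the same value of $l$,
they belong to one packet of $S_l$ and keep their order. Otherwise they
are ordered by $l$ at both the top and the bottom of $H$. In neither
case do they cross in $H$. Hence $H$ is a shuffle with the stated
packets.
\end{proof}

\subsection{Wrapping a closed braid around its axis}

The following lemma says that a positive curl in a band of parallel
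strands is a full twist. We keep track of the Markov moves in order to
control the transverse type. The same type of destabilisation underlies
the passage from Lorenz braids to $T$-links in \cite{BirmanKofman}.

\begin{lemma}
\label{lem:curl}
Let $M\geq N$ and $\mu\in B_M\subset B_{M+N}$. Let $C\in B_{M+N}$ be a
copy of $\sigma_1^{(N)}$ on the last $2N$ strands, and let $F\in B_M$
be the positive full twist on the last $N$ strands. Then
\[
\mu C\sim\mu F.
\]
\end{lemma}

\begin{proof}
Shift the indices so that the last $N$ strands of $\mu$ occupy
positions $1,\ldots,N$. For $0\leq b\leq N$, set
\[
C_b=
(\sigma_N\cdots\sigma_1)
(\sigma_{N+1}\cdots\sigma_2)
\cdots
(\sigma_{N+b-1}\cdots\sigma_b).
\]
This braid moves those $N$ strands in parallel across $b$ further
strands. In particular, $C_0=1$ and $C_N=C$.

For $\nu\in B_M$ and $b\geq1$, the last generator of $B_{M+b}$ is
$\sigma_{N+b-1}$, and it occurs exactly once in $\nu C_b$. Positive
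destabilisation gives
\[
\nu C_b
\sim
\nu C_{b-1}\sigma_{N+b-2}\cdots\sigma_b
=
\nu A_{N-1}C_{b-1}.
\]
The equality is obtained by sliding the final factor upwards along the
$N$ parallel strands. After $N$ such steps we reach
$\mu A_{N-1}^N=\mu F$.
\end{proof}

\begin{lemma}
\label{lem:wrap}
For $s\geq1$ and $\beta_1,\ldots,\beta_s\in B_N$,
\[
(\beta_1\otimes\cdots\otimes\beta_s)\,A_{s-1}^{(N)}
\sim
\Delta_N^{2(s-1)}\beta_1\cdots\beta_s.
\]
\end{lemma}

\begin{proof}
There is nothing to prove for $s=1$. For $s\geq2$, write
$A_{s-1}=\sigma_{s-1}A_{s-2}$ and slide $\beta_s$ down through
$\sigma_{s-1}^{(N)}$. It now lies in block $s-1$, and
$\sigma_{s-1}^{(N)}$ is the only factor involving block $s$.

After a cyclic permutation of the word, Lemma~\ref{lem:curl} replaces
this factor by a full twist in block $s-1$. We obtain
\[
\bigl(\beta_1\otimes\cdots\otimes\beta_{s-2}\otimes
(\beta_{s-1}\Delta_N^2\beta_s)\bigr)\,A_{s-2}^{(N)}.
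\]
The result follows by induction, since $\Delta_N^2$ is central in
$B_N$.
\end{proof}

\subsection{The shortening step}

Let $\theta$ be the substitution on sign words given by
\[
\theta({+})={-}{+},
\qquad
\theta({-})={+}{-}.
\]
It records the signs of the two shuffles in Lemma~\ref{lem:parallel}.
The next proposition replaces $9q$ shuffles by $2q+3$.

\begin{proposition}
\label{prop:shorten}
For every nonempty sign word $w$,
\[
\mathscr S(w^9)
\subseteq
\mathscr S\bigl(\theta(w){+}{+}{+}\bigr).
\]
\end{proposition}

\begin{proof}
Let $w=\epsilon_1\cdots\epsilon_q$, and suppose that $\beta\in B_N$ has
a separated presentation of type $w^9$. Write it as
\[
\beta=\Delta_N^{-2}b_1\cdots b_9,
\qquad
b_l=S_{l,1}\cdots S_{l,q},
\]
where $S_{l,i}$ has sign $\epsilon_i$. Define a braid on $9N$ strands
by
\[
\widetilde\beta
=
\Delta_{9N}^{-2}\,
(b_1\otimes\cdots\otimes b_9)\,
\Delta_9^{(N)}\,\Delta_9^{(N)}\,A_8^{(N)}.
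\]

We first compare the closures. The factor $\Delta_{9N}^{-2}$ is
central, so we may combine it with the two cabled half twists. By
\eqref{eq:cabled-twist},
\[
\widetilde\beta
=
(b_1\Delta_N^{-2}\otimes\cdots\otimes b_9\Delta_N^{-2})\,A_8^{(N)}.
\]
Lemma~\ref{lem:wrap} now gives
\[
\widetilde\beta
\sim
\Delta_N^{16}\Delta_N^{-18}\,b_1\cdots b_9
=
\beta.
\]
Thus $\widetilde\beta$ and $\beta$ represent the same transverse link.

Next, apply Lemma~\ref{lem:parallel} for each $i$ to write
\[
S_{1,i}\otimes\cdots\otimes S_{9,i}=G_iH_i.
\]
The braids $\Delta_9$ and $A_8$ are positive permutation braids on nine
strands. Their cables are therefore positive shuffles with the blocks
as packets. Hence
\[
\widetilde\beta
=
\Delta_{9N}^{-2}\,
G_1H_1\cdots G_qH_q\,
\Delta_9^{(N)}\,\Delta_9^{(N)}\,A_8^{(N)}
\]
is a presentation of type $\theta(w){+}{+}{+}$.

It remains to check that this presentation is separated. Two top
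endpoints in different blocks belong to different packets of $G_1$, so
their itineraries differ.

Consider two distinct top endpoints in the same block, say block $l$.
The product $G_iH_i$ permutes this block as $S_{l,i}$ does, and the
packet number of a strand in $H_i$ is its packet number in $S_{l,i}$.
The last three shuffles together carry block $l$ to block $l+1$, modulo
nine, and preserve its internal order.

Consequently, the entries of the two itineraries recorded at the
shuffles $H_i$ form the itineraries of two distinct top endpoints of
$S_{l,1}$ in the original presentation. These are different, since the
original presentation is separated.
\end{proof}

For example, suppose that $N=1$. Then $\beta$ is the trivial one-strand
braid and $\widetilde\beta=A_8$. Both close to unknots, and both
unknots have twist $-1$ in their templates.

\section{Universality without untwisted orbits}
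\label{sec:universal}

In this section, we iterate Proposition~\ref{prop:shorten} and combine
the outcome with the twist calculation of
Section~\ref{sec:templates}. The iteration starts from the observation
that every braid has a presentation if the number of shuffles is
unrestricted.

\begin{lemma}
\label{lem:some-word}
Every transverse link type belongs to $\mathscr S(u)$ for some sign
word $u$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Bennequin}, the link is the closure of some
$\beta\in B_N$, and after a positive stabilisation we may assume that
$N\geq2$. Write $\Delta_N^2\beta$ as a word in the generators and their
inverses. Each letter is a shuffle, so this gives a presentation of
$\beta$.

Insert $N-1$ trivial shuffles directly after the full twist. Divide the
$i$-th of them into two packets between positions $i$ and $i+1$. Any
two top endpoints lie in different packets of one of these shuffles.
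The resulting presentation is separated.
\end{proof}

\begin{named}{Theorem~\ref{thm:transverse}}
Every transverse link in the standard contact $S^3$ is transversely
isotopic to the closure of a braid
\[
\Delta_N^{-2}S_1S_2\cdots S_7\in B_N,
\]
where $S_1,\ldots,S_7$ are shuffles with signs $-,+,+,-,+,+,+$. This
closed braid can be chosen to be a union of distinct periodic orbits
of $W$.
\end{named}

\begin{proof}
For $j\geq1$, set
\[
u_j
=
\theta\bigl(({+}{-})^j\bigr){+}{+}{+}
=
({-}{+}{+}{-})^j{+}{+}{+}.
\]
Then $W=W(u_1)$.

Both ${-}{+}{+}{-}$ and ${+}{+}{+}$ are subwords of $({+}{-})^3$. Hence
$u_{j+1}$ is a subword of $({+}{-})^{3j+6}$. Since
\[
3j+6\leq9j
\qquad\text{for every }j\geq1,
\]
it is also a subword of $({+}{-})^{9j}$. By \eqref{eq:subword} and
Proposition~\ref{prop:shorten} with $w=({+}{-})^j$,
\[
\mathscr S(u_{j+1})
\subseteq
\mathscr S\bigl(({+}{-})^{9j}\bigr)
\subseteq
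\mathscr S(u_j).
\]
It follows that $\mathscr S(u_j)\subseteq\mathscr S(u_1)$ for all $j$.

Every sign word of length $j$ is a subword of $u_j$. Therefore, by
Lemma~\ref{lem:some-word} and \eqref{eq:subword}, every transverse link
type belongs to some $\mathscr S(u_j)$, and so to $\mathscr S(u_1)$.
This gives a separated presentation of the required form.
Lemma~\ref{lem:orbits} realises its closure by distinct periodic orbits
of $W$.
\end{proof}

We can now prove the main theorem.

\begin{named}{Theorem~\ref{thm:main}}
There is a universal template $W\subset S^3$, with seven branch lines,
in which every periodic orbit has odd twist. In particular, $W$ has no
untwisted periodic orbit and does not contain $\mathcal V$. Both forms
of Conjecture~\ref{conj:GHS} are false.
\end{named}

\begin{proof}
Every oriented link has a transverse representative, so $W$ is
universal by Theorem~\ref{thm:transverse}. By
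Proposition~\ref{prop:twist}, all its periodic orbits have odd twist,
and none is untwisted. The template $\mathcal V$ has an untwisted
periodic orbit. Since containment preserves twist, $W$ does not contain
$\mathcal V$.
\end{proof}

The same argument shows that $W$ contains none of the Lorenz-like
templates $L(0,n)$, and that it fails the criteria for universality
recalled in Section~\ref{sec:introduction}.

\begin{named}{Corollary~\ref{cor:twists}}
An oriented knot type $K$ occurs as a periodic orbit of $W$ with twist
$f$ if and only if $f$ is odd and $f\leq\overline{\slk}(K)$.
Consequently, no universal template is contained in every universal
template.
\end{named}

\begin{proof}
By Proposition~\ref{prop:twist} and Theorem~\ref{thm:transverse}, the
twists of the orbits of type $K$ are exactly the self-linking numbers
of the transverse representatives of $K$. These numbers are odd and at
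most $\overline{\slk}(K)$. A negative Markov stabilisation preserves
the knot type and lowers the self-linking number by two, so every such
integer occurs.

The mirror image $\overline W$ of $W$ is also universal. Every
unknotted orbit of $W$ has negative twist, and hence every unknotted
orbit of $\overline W$ has positive twist. A template contained in both
therefore has no unknotted orbit, and cannot be universal.
\end{proof}

\begin{remark}
The amount of twisting in $W$ is dictated by the proof. With $k$
negative full twists in place of one, the calculation in
Proposition~\ref{prop:shorten} becomes
\[
\Delta_{9N}^{-2k}\,(b_1\otimes\cdots\otimes b_9)\,
(\Delta_9^{2k}A_8)^{(N)}
\sim
\Delta_N^{-2(9k-8)}\,b_1\cdots b_9.
\]
The twist reproduces itself precisely when $k=1$. We do not know
whether some universal template has $|\tw(K)|\geq2$ for all its
unknotted orbits $K$.
\end{remark}

\begin{remark}
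Theorem~\ref{thm:main} shows that the conditions in
Conjecture~\ref{conj:GHS} are not necessary for universality.
Containing $\mathcal V$ is sufficient by Ghrist's theorem. We do not
decide whether carrying an infinite unlink of untwisted unknots is
sufficient.
\end{remark}

\section{A Reeb flow with all transverse links}
\label{sec:Reeb}

In this section, we realise the closed braids of
Theorem~\ref{thm:transverse} as Reeb orbits. We first model $W$ by an
area-preserving isotopy of the plane, and then suspend this isotopy by
a standard contact construction. We regard $\sigma_i$ as an
anticlockwise exchange of two points in the plane, and write
$S^1=\mathbb R/\mathbb Z$.

\begin{lemma}
\label{lem:Hamiltonian}
There is a compactly supported Hamiltonian
$h\colon\mathbb R^2\times S^1\to\mathbb R$, with time-dependent vector
field $X$, such that $Z=\partial_t+X$ has a hyperbolic invariant set
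whose closed orbits realise every braid with a separated presentation
of type ${-}{+}{+}{-}{+}{+}{+}$.
\end{lemma}

\begin{proof}
Choose disjoint closed intervals $I_1<\cdots<I_9$ of equal length $c$
in $(0,1)$, and let $R_j=I_j\times[0,1]$. For the sign $+$, put
$J_j=I_j$. For the sign $-$, put $J_j=I_{10-j}$.

Move each rectangle $R_j$ onto $[0,1]\times J_j$ as follows. First
translate the rectangles vertically until they occupy disjoint ranges
of heights, in the order of the intervals $J_j$. Next stretch each one
horizontally by $c^{-1}$ and compress it vertically by $c$, about its
centre. Then translate it horizontally to lie over $[0,1]$. Finally
translate the rectangles vertically into place, keeping their order.

The rectangles remain disjoint, and each moves by area-preserving
affine maps. Near each rectangle, the motion is therefore generated by
a Hamiltonian. Cutting off these Hamiltonians gives a compactly
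supported Hamiltonian isotopy of the plane.

Concatenate a clockwise full rotation of the unit square, also cut off,
with seven such isotopies having signs $-,+,+,-,+,+,+$. After
reparametrising time, this gives a smooth periodic Hamiltonian $h$.

Consider the orbits which lie in $R_1\cup\cdots\cup R_9$ at the start of
each of the seven stages, for all past and future times. They form a
suspended horseshoe, on which the return map has derivative
$\operatorname{diag}(c^{-7},c^7)$. This set is hyperbolic.

Each periodic itinerary determines one periodic point, and the
horizontal order of these points is lexicographic. During each stage,
points in one rectangle keep their horizontal order. Points in
different rectangles pass one another at different heights, and our
choice of the $J_j$ gives these crossings the prescribed sign. Each
stage thus produces a shuffle, and the rotation produces
$\Delta_N^{-2}$. The proof of Lemma~\ref{lem:orbits} now applies
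unchanged.
\end{proof}

\begin{named}{Theorem~\ref{thm:Reeb}}
The standard contact structure on $S^3$ has a contact form whose Reeb
flow has a hyperbolic invariant set $\Lambda$ with the following
property: every transverse link is transversely isotopic to a union of
closed orbits in $\Lambda$.
\end{named}

\begin{proof}
Take $h$, $X$ and $Z$ from Lemma~\ref{lem:Hamiltonian}, with the
convention $\iota_X(dx\wedge dy)=h_x\,dx+h_y\,dy$. Let
$\lambda=\frac12(x\,dy-y\,dx)$. For $r\in[0,1]$, set
\[
\alpha_r=(1+r\delta h)\,dt+\delta\lambda.
\]
Since $h$ has compact support, we may choose $\delta>0$ so small that
every $\alpha_r$ is a contact form and
\[
\alpha_r(Z)=1+\delta\bigl(rh+\lambda(X)\bigr)>0.
\]
The field $Z$ spans the kernel of
\[
d\alpha_1=\delta\,(dh\wedge dt+dx\wedge dy).
\]
Hence the Reeb field of $\alpha_1$ is a positive multiple of $Z$.

The manifold $(\mathbb R^2\times S^1,\ker\alpha_0)$ is the complement
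of the braid axis in the standard contact sphere. A union $L$ of closed
orbits of $Z$ is a closed braid transverse to $\ker\alpha_0$. It stays
transverse when it is shrunk radially towards $\{0\}\times S^1$. Its
transverse type is therefore the one associated with its braid in
Theorem~\ref{thm:Bennequin}.

The forms $\alpha_r$ agree outside a compact set. Gray's stability
theorem \cite[Section~2.2]{Geiges} gives a compactly supported isotopy
$\psi_r$, starting at the identity, such that
\[
\psi_r^*\alpha_r=g_r\alpha_0,
\qquad g_r>0.
\]
Since $L$ is positively transverse to every $\ker\alpha_r$, the links
$\psi_r^{-1}(L)$ form a transverse isotopy for $\ker\alpha_0$. This
isotopy ends at a union of closed Reeb orbits of $g_1\alpha_0$.

Let $\Lambda$ be the image under $\psi_1^{-1}$ of the hyperbolic set in
Lemma~\ref{lem:Hamiltonian}. It is hyperbolic for the Reeb flow of
$g_1\alpha_0$, because hyperbolicity is preserved by a smooth change of
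time. Near $\Lambda$, this form is a positive function times the
standard contact form on $S^3$. Extend that function to a positive
function on $S^3$.

The proof of Theorem~\ref{thm:transverse} gives every transverse link a
separated presentation of type ${-}{+}{+}{-}{+}{+}{+}$. By
Lemma~\ref{lem:Hamiltonian}, every transverse link type therefore
occurs in $\Lambda$.
\end{proof}

\end{document}
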